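\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Coprime leading terms and nondisplaceable Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sun's theorem that the small Lagrangian tori surrounding a linear chain of Lagrangian spheres are nondisplaceable in any closed symplectic 4-manifold. If a torus is displaceable, the two logarithmic derivatives of its mod 2 disk potential generate the unit ideal of the Novikov ring. For these tori that cannot happen, because the leading terms of the derivatives are coprime and have a common zero. No Floer cohomology or virtual technique is used.
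\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $L$ be a closed Lagrangian submanifold of a symplectic manifold $(X,\omega)$. One says that $L$ is nondisplaceable when $\phi(L)$ meets $L$ for every Hamiltonian diffeomorphism $\phi$ of $X$. Albers--Frauenfelder \cite{AF} proved this for Polterovich's torus in $T^{*}S^{2}$, and Lekili--Maydanskiy \cite{LM} for its analogues in the $A_{n}$ Milnor fibers. Fukaya--Oh--Ohta--Ono \cite{FOOO1} found a continuum of nondisplaceable tori near the antidiagonal of $S^{2}\times S^{2}$. Sun \cite{S} then found one near every linear chain of Lagrangian spheres in a closed symplectic 4-manifold.

Sun's proof carries the open Gromov--Witten invariants of a toric resolution along a hyperK\"ahler deformation, finds leading order critical points by an elimination computation, corrects them over the Novikov ring, and applies Floer cohomology with bulk deformations. In this note we replace these steps by one cobordism of classical moduli spaces, an explicit list of disks, and the observation that two polynomials are coprime.

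\subsection{Main results}
Fix $n\geq 1$ and $\epsilon\in\C\setminus\{0\}$. After a unitary change of coordinates the surface $z_{1}^{2}+z_{2}^{2}+z_{3}^{n+1}=\epsilon$ becomes
$$
M=\{(x,y,z)\in\C^{3}\mid xy=p(z)\},\qquad p(z)=\tfrac{1}{2}(\epsilon-z^{n+1}).
$$
It carries the K\"ahler structure induced from $\C^{3}$. The Milnor fiber $M_{n,\epsilon}$ is the part of $M$ in a closed ball of radius $R$ about the origin, where $R$ is large enough that the inclusion of its interior into $M$ is a homotopy equivalence.

Let $C_{z}$ be the set of points of $M$ over $z$ with $\abs{x}=\abs{y}$. It is a circle, except over the roots $a_{0},\dots,a_{n}$ of $p$, where it is a point. The union of the $C_{z}$ over an embedded arc that joins the roots one after another is a linear chain of $n$ Lagrangian spheres. Their union over a smooth simple closed curve $\gamma$ enclosing all the roots is a monotone Lagrangian torus $L_{\gamma}$. We write $\lambda(\gamma)$ for the area of its classes of Maslov index 2. This number determines $L_{\gamma}$ up to Hamiltonian isotopy in the Milnor fiber, and the torus with $\lambda(\gamma)=\lambda$ is denoted $L_{n,\lambda}$; see Remark \ref{rem:tori}.

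\begin{theorem}[Sun]\label{thm:main}
Let $X$ be a closed symplectic 4-manifold containing a linear chain of $n$ Lagrangian spheres, and let $M_{n,\epsilon}\subset X$ be a symplectically embedded Milnor fiber around the chain. There is $\lambda_{0}>0$ such that $L_{n,\lambda}$ is nondisplaceable in $X$ for every $\lambda\in(0,\lambda_{0})$.
\end{theorem}

We deduce this from a quantitative statement, which shows that $\lambda_{0}$ can be chosen independently of $X$.

\begin{theorem}\label{thm:quant}
Let $U\subset M$ be an open set whose inclusion is a homotopy equivalence. Suppose that $L_{\gamma}\subset U$ and
$$
\lambda(\gamma)<\pi d^{2}/4,
$$
where $d$ is the Euclidean distance from $L_{\gamma}$ to $M\setminus U$. Then the image of $L_{\gamma}$ under any symplectic embedding of $U$ into a closed symplectic 4-manifold is nondisplaceable.
\end{theorem}

\begin{corollary}\label{cor:sphere}
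Every neighborhood of a Lagrangian sphere in a closed symplectic 4-manifold contains a one-parameter family of pairwise disjoint nondisplaceable Lagrangian tori.
\end{corollary}

The case $n=1$ shows the mechanism. We count disks mod 2 and record their full relative homology classes. Up to a unit, the four smallest disks contribute
$$
f_{1}=(1+w_{0})(1+w_{1}),\qquad f_{2}=w_{0}+w_{1}
$$
to the two logarithmic derivatives of the potential function, where $w_{0}/w_{1}$ records the class of the Lagrangian sphere. These polynomials have a common zero, so they generate a proper ideal. They are also coprime, and this forces the ideal to remain proper whatever terms of larger area are added. Thus we never have to find a critical point, and it makes no difference whether $[\omega]$ is rational.

\begin{remark}
The ingredients have the following sources.
\begin{enumerate}
\item Treating the local potential as a leading term, and using the classes of the spheres to remove its degeneracy, is the strategy of \cite{FOOO1,S}.
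\item The cobordism in Section \ref{sec:disp} uses Gromov's perturbed equation \cite{G} in the form given by Oh \cite{O}. The resulting identity is a two-dimensional, mod 2 version of Fukaya's identity for displaceable Lagrangians \cite{Fu}. Charette \cite{C} showed that a generic almost complex structure suffices for the Floer theory of orientable Lagrangian surfaces. A different classical approach to non-monotone surfaces is due to Tonkonog--Vianna \cite{TV}.
\item For monotone tori, Chekanov--Schlenk \cite{CS1} prove nondisplaceability by showing that the logarithmic derivatives of a potential form a regular sequence. Lemma \ref{lem:alg} applies this idea to the filtration by area. Its proof is the usual argument for coprime leading terms in the theory of standard bases.
\item The disks in $M$ were counted in \cite{LM}, and we list them by the method of Auroux \cite{A}. Small disks are confined to a local model as in \cite{CS2,BHS}.
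\end{enumerate}
The further results of \cite{S}, on deformed Floer cohomology and quasi-morphisms, are not treated here.
\end{remark}

Section \ref{sec:prelim} states the standard facts that we quote and defines the potential function. Section \ref{sec:disp} proves the identity for displaceable tori, and Section \ref{sec:tori} proves the theorems. The algebraic lemma is in the appendix.

\section{Preliminaries}\label{sec:prelim}
Let $L$ be a Lagrangian torus in a closed symplectic 4-manifold $(X,\omega)$ and put $\Gamma=H_{2}(X,L;\Z)$. The Maslov index $\mu\colon\Gamma\to\Z$ is even because $L$ is orientable, and it equals $2c_{1}$ on spheres. Our Novikov ring is the completed group ring
$$
\Lambda=\Big\{\sum_{\beta\in\Gamma}k_{\beta}T^{\beta}\ \Big|\ k_{\beta}\in\F,\ \ \#\{\beta\mid k_{\beta}\neq0,\ \omega(\beta)\leq E\}<\infty\ \text{ for all }E\Big\}.
$$
For $P\in\Lambda$ let $\val(P)$ be the least area $\omega(\beta)$ of a term of $P$, with $\val(0)=+\infty$.

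A $J$-disk is a $J$-holomorphic map $(D,\partial D)\to(X,L)$, where $D$ is the closed unit disk. A curve is simple if its injective points are dense, and regular if its linearized Cauchy--Riemann operator is onto. We use four standard facts.

\begin{enumerate}
\item[(F1)] \emph{Transversality} (\cite[Chapter 3]{MS}, \cite{La}). Let $J$ be generic among the compatible almost complex structures that agree with a given one on a compact set $K$. Then every simple disk or sphere not contained in $K$ is regular. Modulo reparametrization such curves form manifolds of dimension $\mu-1$ for disks and $2c_{1}-2$ for spheres.
\item[(F2)] \emph{Decomposition} (\cite{La}, \cite[Section 2.5]{MS}). The class of a nonconstant, nonsimple $J$-disk is a sum of at least two classes of simple $J$-disks, with repetitions allowed. A nonconstant $J$-sphere is a branched cover of a simple one.
\item[(F3)] \emph{Compactness} (\cite{Fr}). A sequence of $J$-disks of bounded area, possibly with marked points, has a subsequence of constant homology class that converges to a stable tree of disks and spheres of that class.
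\item[(F4)] \emph{Gluing} (\cite[Section 4]{BC}, \cite{FOOO2}). Let $Z$ be a submanifold of the Lagrangian, and let $u,v$ be simple regular disks with $u(1)=v(-1)$ and $v(1)\in Z$. Suppose that these conditions are cut out transversally and that the pair is isolated modulo reparametrization. Consider the compactified space of disks of class $[u]+[v]$ with one boundary marked point mapped to $Z$. In it the pair has a neighborhood which is a half-open interval, with the pair as its endpoint.
\end{enumerate}
The last two facts hold in all dimensions and for tame $J$, for curves that stay in a compact set.

\begin{definition}
A compatible almost complex structure $J$ is \emph{admissible} if every nonconstant $J$-disk or $J$-sphere has $\mu\geq2$, and every $J$-disk with $\mu=2$ is simple and regular.
\end{definition}

Let $J$ be admissible and $\mu(\beta)=2$. The $J$-disks $v$ of class $\beta$, modulo reparametrizations fixing $1\in\partial D$, form a surface $\mathcal{M}_{1}(\beta)$ with an evaluation map $v\mapsto v(1)$ to $L$. A stable limit of such disks has exactly one nonconstant component. If $\partial\beta\neq0$ this component is a disk, so $\mathcal{M}_{1}(\beta)$ is compact, and we let $n_{\beta}\in\F$ be the degree of the evaluation map. If $\partial\beta=0$ we put $n_{\beta}=0$.

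Choose a basis of $H_{1}(L;\Z)$ and let $\partial_{1}\beta,\partial_{2}\beta$ be the coordinates of $\partial\beta$. The potential function and its logarithmic derivatives are
$$
W=\sum_{\mu(\beta)=2}n_{\beta}T^{\beta},\qquad W_{j}=\sum_{\mu(\beta)=2}(\partial_{j}\beta)\,n_{\beta}T^{\beta}\quad(j=1,2).
$$
They lie in $\Lambda$ by (F3). They may depend on $J$, which will never be varied.

\section{The potential function of a displaceable torus}\label{sec:disp}

\begin{proposition}\label{prop:unit}
If $L$ is displaceable and $J$ is admissible, then there are $P_{1},P_{2}\in\Lambda$ with $P_{1}W_{1}+P_{2}W_{2}=1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the equation.} Let $H_{t}$, $t\in[0,1]$, be a Hamiltonian that vanishes for $t$ near $0$ and $1$ and whose flow satisfies $\phi_{1}(L)\cap L=\emptyset$. Its vector field $\xi_{t}$ is given by $\omega(\cdot,\xi_{t})=dH_{t}$. Choose a smooth family of functions $\chi_{r}\colon\R\to[0,1]$, $r\geq0$, supported in $[-r-1,r+1]$, such that
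$$
\chi_{0}=0,\qquad \int\abs{\chi_{r}'}\leq2,\qquad \chi_{r}=1\text{ on }[-r,r]\text{ when }r\geq1.
$$
Let $\nu_{r,s,t}$ be a smooth family of vector fields on $X$ of norm less than $1$. We require it to vanish for $r=0$ and for $(s,t)$ outside $[0,1]\times[\frac14,\frac34]$.

Identify $D\setminus\{\pm1\}$ with the strip $\R\times[0,1]$. For $B\in\Gamma$ let $\N(B)$ be the space of pairs $(r,u)$, where $r\geq0$ and $u\colon(D,\partial D)\to(X,L)$ is a smooth map of class $B$ with
\begin{equation}\label{eq:floer}
\partial_{s}u+JY=\nu_{r,s,t}(u),\qquad Y:=\partial_{t}u-\chi_{r}(s)\xi_{t}(u).
\end{equation}
Define $\ev\colon\N(B)\to L$ by $\ev(r,u)=u(1)$.

\emph{Step 2: compactness.} Equation \eqref{eq:floer} gives
$$
\omega(\partial_{s}u,Y)=\abs{Y}^{2}+\omega(\nu,Y)\geq\tfrac12\abs{Y}^{2}-\tfrac12\abs{\nu}^{2}.
$$
The left side integrates over the strip to $\omega(B)+\int\chi_{r}'(s)H_{t}(u)\,ds\,dt$. Hence
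$$
\int\abs{Y}^{2}\,ds\,dt\leq2\omega(B)+4\max\abs{H}+1.
$$
If $r\geq1$ and $\abs{s}\leq r$, the path $t\mapsto\phi_{t}^{-1}(u(s,t))$ has velocity $d\phi_{t}^{-1}(Y)$ and joins the disjoint compact sets $L$ and $\phi_{1}^{-1}(L)$. So $\int_{0}^{1}\abs{Y}^{2}\,dt$ is bounded below by a fixed positive constant for these $s$. An upper bound on $\omega(B)$ therefore gives an upper bound on $r$.

By Gromov's graph construction, \eqref{eq:floer} says that $\zeta\mapsto(r,\zeta,u(\zeta))$ is a holomorphic disk in $\C\times\C\times X$ with boundary on $\R\times\partial D\times L$. The almost complex structure makes the projection to $\C^{2}$ holomorphic and equals $J$ on the fibers. Over a bounded set it is tame once the symplectic form of $\C^{2}$ is scaled up. The first coordinate of any holomorphic disk is constant, since its boundary values are real. The disks of degree one in the second coordinate are thus, up to reparametrization, the solutions of \eqref{eq:floer}. The disks of degree zero and all spheres are $J$-curves in fibers, and a regular $J$-disk remains regular in the product.

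So (F3) and (F4) apply to the spaces $\N(B)$. For each $E$ only finitely many $\N(B)$ with $\omega(B)\leq E$ are nonempty, and each is compact up to bubbling of $J$-disks and $J$-spheres. Every nonconstant bubble has $\mu\geq2$.

\emph{Step 3: transversality.} Fix a point $q\in L$ which is a regular value of all the maps $\mathcal{M}_{1}(\beta)\to L$ with $\mu(\beta)=2$. Let $\mathcal{V}$ be the countable set of all its preimages. For generic $\nu$ the following holds whenever $\mu(B)\leq0$:
\begin{enumerate}
\item[(a)] $\N(B)$ is cut out transversally and has dimension $\mu(B)+3$;
\item[(b)] $\ev\colon\N(B)\to L$ is transverse to $q$ and to the loop $v|_{\partial D}$ for every $v\in\mathcal{V}$.
\end{enumerate}
Indeed, at $r=0$ the solutions are $J$-disks, hence constant by admissibility. They are regular and $\ev$ identifies them with $L$. They form the only boundary, which occurs for $B=0$. For $r>0$ the right side of \eqref{eq:floer} can be varied freely over an open subset of $D$. By unique continuation for the adjoint operator, the universal linearized operator is then onto, even on sections vanishing at $1$. So the universal moduli space is a manifold on which $\ev$ is a submersion, and the Sard--Smale theorem gives (a) and (b).

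In particular $\N(B)$ is empty if $\mu(B)\leq-4$. If $\mu(B)=-2$, no bubbling is therefore possible, and $\N(B)$ is a closed 1-manifold. By (b) its image in $L$ misses $q$. Put
$$
c_{B}=\ev_{*}[\N(B)]\in H_{1}(L;\F).
$$

\emph{Step 4: the count.} Let $\mu(A)=0$ and consider the 1-manifold $\ev^{-1}(q)\subset\N(A)$. It has one boundary point if $A=0$ and none otherwise. Suppose that a sequence in it develops bubbles, with principal component $(r,u)\in\N(B)$. Then $\mu(B)=-2$, and there is exactly one nonconstant bubble $v$, with $\mu(v)=2$. Since $u(1)\neq q$, the marked point lies on a bubble tree attached at $1$, whose boundary joins $u(1)$ to $q$. So $v$ is a disk in this tree. Stability rules out constant components. The limit is thus a pair with
\begin{equation}\label{eq:pairs}
(r,u)\in\N(B),\qquad B+[v]=A,\qquad u(1)=v(-1),\qquad v(1)=q,
\end{equation}
where $v$ is taken modulo reparametrizations fixing $\pm1$.

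These pairs are exactly the intersection points of the 1-cycles $\ev\colon\N(B)\to L$ with the loops $v|_{\partial D}$, for $v\in\mathcal{V}$ of class $A-B$. They are transverse by (b). They form a compact set by the argument just given, so there are finitely many. By (F4), with $Z=\R\times\{1\}\times\{q\}$, adding them to $\ev^{-1}(q)$ as boundary points produces a compact 1-manifold.

Modulo 2, a disk $v\in\mathcal{V}$ of class $\beta$ gives $c_{B}\cdot\partial\beta$ pairs \eqref{eq:pairs}. This is zero if $\partial\beta=0$, and otherwise the number of such disks is $n_{\beta}$ mod 2. A compact 1-manifold has an even number of boundary points, so
\begin{equation}\label{eq:count}
\sum_{B+\beta=A}n_{\beta}\,(c_{B}\cdot\partial\beta)=
\begin{cases}1,&A=0,\\0,&A\neq0,\end{cases}
\end{equation}
where $\mu(B)=-2$ and $\mu(\beta)=2$. Write the linear form $c_{B}\cdot\partial\beta$ as $k_{B,1}\partial_{1}\beta+k_{B,2}\partial_{2}\beta$, and set $P_{j}=\sum_{\mu(B)=-2}k_{B,j}T^{B}$. These sums lie in $\Lambda$ by Step 2, and \eqref{eq:count} says that $P_{1}W_{1}+P_{2}W_{2}=1$.
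\end{proof}

\section{Tori around a chain of Lagrangian spheres}\label{sec:tori}
We first list the disks in $M$, and then show that they give the leading term of $W$ in $X$. Throughout, $L=L_{\gamma}$ and $\lambda=\lambda(\gamma)$, and $\Delta\subset\C$ is the closed disk bounded by $\gamma$.

\subsection{Local computation}
The holomorphic vector field $\eta=(ix,-iy,0)$ is tangent to $M$ and rotates the circles $C_{z}$. The divisor $\{x=0\}$ is disjoint from $L$ and consists of the lines $E_{i}=\{x=0,\ z=a_{i}\}$. For $\beta\in H_{2}(M,L)$ let $\deg\beta$ be the degree of $z\colon\partial\beta\to\gamma$.

Take an arc in $\Delta$ from $a_{i}$ to $\gamma$ that avoids the other roots. The union of the $C_{z}$ over this arc is a Lagrangian disk with boundary on $L$. Orient its boundary by $\eta$ and call its class $\alpha_{i}$.

\begin{lemma}\label{lem:top}
A class $\beta\in H_{2}(M,L)$ is determined by $\deg\beta$ and the numbers $\beta\cdot E_{j}$. We have $\deg\alpha_{i}=0$ and $\alpha_{i}\cdot E_{j}=\delta_{ij}$. Moreover $\mu=2\deg$ and $\omega=\lambda\deg$.
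\end{lemma}

\begin{proof}
The coordinates $(x,z)$ identify $M\setminus\{x=0\}$ with $\C^{*}\times\C$. A class with all $\beta\cdot E_{j}=0$ comes from $H_{2}(\C^{*}\times\C,L)$, which $\deg$ maps isomorphically to $\Z$. This proves the first claim. The disk $\alpha_{i}$ misses $E_{j}$ for $j\neq i$, and along its boundary $z$ is constant while $x$ winds once. This proves the second. So the kernel of $\deg$ is spanned by Lagrangian disks, and $\omega$ is a multiple of $\deg$.

The form $dx\wedge dz/x=dx\wedge dy/p'(z)$ is a holomorphic volume form on $M$. On the frame of $TL$ given by $\eta$ and a lift of $\dot\gamma$ it takes the value $i\dot\gamma$, which winds once along $\gamma$. Hence $\mu=2\deg$, and $\omega=\lambda\deg$ by the definition of $\lambda$.
\end{proof}

\begin{proposition}\label{prop:disks}
There is a class $\beta_{\emptyset}$ of degree one such that the holomorphic disks in $(M,L)$ of Maslov index 2 lie in the classes
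$$
\beta_{I}=\beta_{\emptyset}+\sum_{i\in I}\alpha_{i},\qquad I\subset\{0,\dots,n\}.
$$
They are embedded and regular, and each map $\mathcal{M}_{1}(\beta_{I})\to L$ is a bijection.
\end{proposition}

\begin{proof}
Such a disk has degree one. By the argument principle its $z$-coordinate is a biholomorphism onto $\Delta$, so we may write it as $u(z)=(x(z),y(z),z)$. The conditions on $x,y$ are $xy=p$ on $\Delta$ and $\abs{x}=\abs{y}$ on $\gamma$.

Let $b_{i}\colon\Delta\to D$ be a Riemann map with $b_{i}(a_{i})=0$. Write $p=h^{2}b_{0}\cdots b_{n}$ with $h$ holomorphic and nowhere zero on $\Delta$. Let $I=\{i\mid x(a_{i})=0\}$. The function $x/(h\prod_{i\in I}b_{i})$ has no zeros and has modulus one on $\gamma$, so it is constant. Thus
$$
x=e^{i\theta}h\prod_{i\in I}b_{i},\qquad y=e^{-i\theta}h\prod_{i\notin I}b_{i}.
$$
Conversely every $I$ and $\theta$ give a disk. For fixed $I$ their boundaries sweep out $L$ exactly once. The disk meets $E_{i}$ once if $i\in I$ and misses it otherwise, so Lemma \ref{lem:top} gives its class.

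Since $x$ and $y$ have no common zero, $\eta$ does not vanish along $u$. We get a holomorphic splitting
$$
(u^{*}TM,u^{*}TL)\cong(T\Delta,T\gamma)\oplus(\C\eta,\R\eta).
$$
The summands have Maslov indices 2 and 0. On a line bundle over the disk of Maslov index at least $-1$ the operator $\bar\partial$ is onto \cite[Appendix C]{MS}, so $u$ is regular.
\end{proof}

\begin{remark}\label{rem:tori}
We justify the notation $L_{n,\lambda}$. Let $U$ be the interior of $M_{n,\epsilon}$. The set $C_{z}$ consists of the points of least norm over $z$, so it lies in $U$ exactly when $z$ lies in the projection
$$
\Omega=\{z\mid 2\abs{p(z)}+\abs{z}^{2}<R^{2}\}
$$
of $U$. This is a connected sublevel set of a subharmonic function, hence a disk. It contains every root, because each $E_{i}$ pairs nontrivially with $H_{2}(M)=H_{2}(U)$. By \cite[Section 2.2]{LM}, $\lambda(\gamma)$ is the integral over $\Delta$ of a fixed locally integrable area form. By the same reference, two curves in $\Omega$ that enclose all the roots and the same area give tori that are Hamiltonian isotopic in $U$.

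In \cite{S} the tori are introduced as the diagonal toric fibers of the singular surface $\epsilon=0$, whose vertex is then replaced by a small Milnor fiber. These fibers are the sets $\{\abs{x}=\abs{y},\ \abs{z}=\mathrm{const}\}$. The replacement respects the circle action generated by $\eta$ and its moment map. So the fibers become invariant tori in the level $\abs{x}=\abs{y}$ which surround all the fixed points, and these are the tori $L_{\gamma}$.
\end{remark}

\subsection{Global computation}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Regard $U$ as a subset both of $M$ and of the closed manifold $X$. Choose $0<\rho<d/2$ with $\lambda<\pi\rho^{2}$. Let $K\subset U$ be the compact set of points of $M$ at Euclidean distance at most $2\rho$ from $L$. Let $J$ be a compatible almost complex structure on $X$ that agrees with the complex structure of $M$ on $K$ and is generic as in (F1).

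\emph{Small disks are local.} Consider a $J$-disk in $X$, or a holomorphic disk in $M$, with boundary on $L$. If it is not contained in the interior of $K$, it passes through a point of $K$ at distance $\rho$ from $L$. The open ball of radius $\rho$ in $\C^{3}$ about this point meets $M$ inside $K\setminus L$. The part of the disk in this ball is a proper holomorphic curve through the center. By Lelong's inequality \cite[\S15]{Ch} such a curve has area at least $\pi\rho^{2}$.

The disks of Proposition \ref{prop:disks} have area $\lambda<\pi\rho^{2}$, so they lie in the interior of $K$ and are regular $J$-disks. Any other $J$-disk of Maslov index 2 must leave $K$, and so has area at least $\pi\rho^{2}$.

\emph{The structure $J$ is admissible.} A simple disk in $K$ has $\mu=2\omega/\lambda>0$ by Lemma \ref{lem:top}. Any other simple disk has $\mu-1\geq0$ by (F1). Since $\mu$ is even, $\mu\geq2$ in both cases. There is no nonconstant sphere in $K\subset\C^{3}$, so every simple sphere has $2c_{1}-2\geq0$. By (F2) all nonconstant curves have $\mu\geq2$, and the disks with $\mu=2$ are simple. They are regular by (F1) or by Proposition \ref{prop:disks}.

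\emph{The classes $\alpha_{i}$ are independent in $\Gamma$.} They are independent in $H_{2}(M,L)=H_{2}(U,L)$ by Lemma \ref{lem:top}, so it suffices to show that $H_{2}(U,L)\to\Gamma$ is injective. An element of the kernel has zero boundary, so it comes from some $S\in H_{2}(U)$. In $H_{2}(X)$ the class $S$ is a multiple of $[L]$, and therefore $S\cdot S=0$. The intersection form on $H_{2}(U)=H_{2}(M)$ is the negative definite form $A_{n}$, so $S=0$. Hence the elements $w_{i}=T^{\alpha_{i}}$, which have area zero, generate a Laurent polynomial ring $\F[w_{0}^{\pm1},\dots,w_{n}^{\pm1}]\subset\Lambda$.

\emph{The leading terms.} All the $\alpha_{i}$ have the same boundary. In the basis $\partial\beta_{\emptyset},\partial\alpha_{0}$ of $H_{1}(L;\Z)$, the class $\partial\beta_{I}$ has coordinates $(1,\abs{I})$. Since $n_{\beta_{I}}=1$, we obtain
$$
T^{-\beta_{\emptyset}}W_{j}=f_{j}+(\text{terms of area at least }\pi\rho^{2}-\lambda),
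$$
where
$$
f_{1}=\prod_{i=0}^{n}(1+w_{i}),\qquad f_{2}=\sum_{i=0}^{n}w_{i}\prod_{k\neq i}(1+w_{k}).
$$
The prime factors of $f_{1}$ are the $1+w_{i}$. Setting $w_{i}=1$ turns $f_{2}$ into $\prod_{k\neq i}(1+w_{k})\neq0$, so none of them divides $f_{2}$. Thus $f_{1}$ and $f_{2}$ are coprime. Both vanish at $(1,\dots,1)$, because $n\geq1$.

By Lemma \ref{lem:alg}, the elements $W_{1},W_{2}$ do not generate the unit ideal of $\Lambda$. By Proposition \ref{prop:unit}, the torus $L$ is nondisplaceable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:sphere}]
Let $U$ be the interior of $M_{n,\epsilon}$ and take an arc in $\Omega$ joining the roots. The chain of spheres over it is a compact subset of $U$. Let $\gamma_{\tau}$, $\tau>0$, be a continuous family of disjoint nested curves that shrink to the arc as $\tau\to0$. The distance from $L_{\gamma_{\tau}}$ to $M\setminus U$ stays bounded away from zero, while $\lambda(\gamma_{\tau})$ decreases continuously to zero by Remark \ref{rem:tori}. So Theorem \ref{thm:quant} applies to $L_{n,\lambda}$ for all sufficiently small $\lambda>0$.

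For the corollary take $n=1$. Weinstein's theorem identifies a small tubular neighborhood of the given sphere with a tubular neighborhood $U$ of the sphere over an arc in $M$. The inclusion $U\subset M$ is a homotopy equivalence, and the same argument applies.
\end{proof}

\section{Appendix: an algebraic lemma}

\begin{lemma}\label{lem:alg}
Let $\Gamma_{0}\subset\Gamma$ be a free abelian subgroup on which $\omega$ vanishes. Let $f_{1},f_{2}$ be nonzero coprime elements of the Laurent polynomial ring $\F[\Gamma_{0}]$ that vanish at $(1,\dots,1)$. If $F_{1},F_{2}\in\Lambda$ satisfy $\val(F_{j}-f_{j})>0$, then the equation
\begin{equation}\label{eq:unit}
P_{1}F_{1}+P_{2}F_{2}=1
\end{equation}
has no solution $P_{1},P_{2}\in\Lambda$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ with $\val(F_{j}-f_{j})\geq\delta$ for $j=1,2$. For any solution of \eqref{eq:unit} the number $m=\min(\val P_{1},\val P_{2})$ is at most zero. We show that any solution can be replaced by one for which $m$ is larger by at least $\delta$. Repeating this finitely many times gives a contradiction.

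Let $P_{j}'\in\F[\Gamma]$ be the finite sum of the terms of $P_{j}$ of area less than $m+\delta$. Comparing the terms of area less than $m+\delta$ in \eqref{eq:unit}, we find that $P_{1}'f_{1}+P_{2}'f_{2}$ is $0$ or $1$. The ring homomorphism $\F[\Gamma]\to\F$ that sends every $T^{\beta}$ to $1$ kills $f_{1}$ and $f_{2}$. Hence
$$
P_{1}'f_{1}+P_{2}'f_{2}=0.
$$
This equation holds separately on each coset of $\Gamma_{0}$, and $\omega$ is constant on each coset. Since $f_{1}$ and $f_{2}$ are coprime, unique factorization in $\F[\Gamma_{0}]$ gives an element $C\in\F[\Gamma]$ with
$$
P_{1}'=Cf_{2},\qquad P_{2}'=-Cf_{1},\qquad\val C\geq m.
$$
The pair $(P_{1}-CF_{2},\,P_{2}+CF_{1})$ again solves \eqref{eq:unit}. Its entries are
$$
(P_{1}-P_{1}')-C(F_{2}-f_{2})\qquad\text{and}\qquad(P_{2}-P_{2}')+C(F_{1}-f_{1}),
$$
and both have $\val\geq m+\delta$.
\end{proof}

\end{document}
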